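\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\matr{\R^{3\times3}}
\def\eps{\varepsilon}\def\dd{\,\mathrm d}\def\io{\int_\Omega}
\def\SL{\mathsf{SL}}\def\homo{\mathrm{hom}}\def\loc{\mathrm{loc}}
\def\id{\mathrm{id}}\def\dist{\operatorname{dist}}\def\Diss{\operatorname{Diss}}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cJ{\mathcal J}\def\cM{\mathcal M}\def\cQ{\mathcal Q}\def\cR{\mathcal R}
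\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\sS{\mathsf S}\def\sT{\mathsf T}
\newcommand{\step}[1]{\smallskip\noindent\textsc{\underline{#1}}\par\noindent}

\title[High-contrast elastoplasticity with a degenerate plastic gradient]{High-contrast homogenization in finite-strain\\ elastoplasticity with a degenerate plastic gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\Gamma$-limit of the energy of a periodic elastoplastic composite at finite strains, when the contrast between matrix and inclusions affects both the elastic energy and the plastic-strain gradient. Every degeneracy rate of the plastic gradient, every regularization exponent $q>1$, and body forces are allowed. In the non-degenerate case this extends a theorem of Davoli, Gavioli and Pagliari from geodesically convex to arbitrary compact constraint sets $K\subset\SL(3)$. At the critical rate a coupled elastoplastic cell problem appears and the topology of $K$ matters: if $K$ is a connected manifold with finite fundamental group, the homogenization formula holds for all microstructures and hardening laws if and only if $q<3$ or $\pi_2(K)=0$. At the critical rate and at slower ones we also pass to the limit in the quasistatic evolutions.

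\medskip\noindent
{\it 2020 Mathematics Subject Classification:} 49J45; 74C15; 74Q05; 74Q10; 46E35.

\smallskip\noindent
{\it Keywords and phrases:} finite-strain elastoplasticity, high-contrast homogenization, $\Gamma$-convergence, constrained Sobolev maps, energetic solutions.
\end{abstract}

\maketitle
{\parskip=0em\tableofcontents}

\section{Introduction}

We determine the effective behavior, at finite strains, of a periodic elastoplastic composite made of a stiff connected matrix and of a much softer second phase. In such media the soft phase keeps degrees of freedom of its own, however fine the microstructure is. For nonconvex energies without internal variables this effect was studied in \cite{BCP,CC,CCN,DKP}. In finite plasticity, apart from layered composites (see \cite{DK} and its references), the result to compare with is that of {\sc Davoli, Gavioli \& Pagliari} \cite[Theorem~2.7]{DGP2}, which builds on \cite{DGP1}.

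Let $\Omega\subset\R^3$ be divided into a soft part $\Omega^0_\eps$ and a matrix $\Omega^1_\eps$, with period $\eps$. To a deformation $y$ and to a plastic strain $P$ with values in a compact set $K\subset\SL(3)$ we assign the energy
\begin{equation}\label{eq:Jeps}
\begin{aligned}
\cJ_\eps(y,P)\coloneqq{}&\int_{\Omega^0_\eps}\Big[W^0_\eps(\eps\nabla yP^{-1})+\ell_\eps^q|\nabla P|^q\Big]\dd x+\int_{\Omega^1_\eps}\Big[W^1(\nabla yP^{-1})+|\nabla P|^q\Big]\dd x\\
&+\io H\Big(\frac x\eps,P\Big)\dd x-\io f\cdot y\dd x .
\end{aligned}
\end{equation}
Here $W^0_\eps$ and $W^1$ are elastic energy densities, $H$ is the hardening, $f$ is a body force, and $\ell_\eps\ge0$ is the plastic length scale of the soft phase.

The theorem in \cite{DGP2} covers the case in which $\ell_\eps=1$, $f=0$, $q>3$, the elastic energies have quadratic growth, and $K$ is a geodesically convex neighborhood of the identity. Plastic strains of bounded energy are then compact for the uniform convergence, so that they do not feel the contrast. Other regimes of the regularization, forces, and time evolution are left open there.

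We address these three questions and remove the restrictions on $q$ and on the convexity of $K$. Our main result, Theorem~\ref{thm:main}, identifies the $\Gamma$-limit of \eqref{eq:Jeps} for every value of $\kappa\coloneqq\lim\ell_\eps/\eps$.
\begin{itemize}
\item If $\kappa=+\infty$, the inclusions inherit the plastic strain of the matrix. Here $K$ is an arbitrary compact set, and \cite[Theorem~2.7]{DGP2} is a special case.
\item If $0<\kappa<+\infty$, the inclusions solve a gradient-plasticity problem whose boundary datum is the plastic strain of the matrix. The set $K$ is arbitrary if $q<3$ or if the inclusions are isolated. Otherwise we need a condition of topological nature.
\item If $\kappa=0$, the inclusions optimize their plastic strain pointwise. We only need $K$ to be connected by Lipschitz paths.
\end{itemize}
Neither condition on $K$ can be dropped. For connected manifolds with finite fundamental group the one in the critical regime is also necessary (Theorem~\ref{thm:sharp}). Finally, for $\kappa>0$ we show that quasistatic evolutions converge to an energetic solution of a limiting rate-independent system (Theorem~\ref{thm:evol}).

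As in \cite{DGP2}, the set $K$ is compact and the elastic energies have polynomial growth, which excludes a constraint on $\det\nabla y$. We do not treat evolutions for $\kappa=0$, and in the critical regime we do not classify the manifolds with infinite fundamental group.

Let us describe the proofs and the origin of their ingredients. Homogenization under a manifold constraint usually relies on projections or on geodesic interpolation \cite{BM,DGP1}. The closest result in the critical scaling is due to {\sc Davoli \& Happ} \cite{DH}. It concerns sphere-valued maps with $q=2$, uses the constrained extensions of \cite{GHP}, and is formulated for strong two-scale convergence, which energy bounds do not provide. We construct $K$-valued maps instead by composing with Lipschitz maps of the \emph{domain}, which are in general not injective. Such inner variations realize the optimal correctors (Lemma~\ref{lem:corr}), and they can freeze the plastic strain on the inclusions at negligible cost. Making compositions admissible by a generic translation is a device from the theory of Sobolev mappings \cite{BL,HaL}; see \cite{CD} for a related use in elasticity.

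The lower bound uses the Young measures on micropatterns of {\sc Alberti \& M\"uller} \cite{AM}. The delicate step is to cut off a pattern that lives on a connected soft phase, without leaving $K$ and without touching the matrix (Lemma~\ref{lem:close}). This is where $\pi_2(K)$ enters. For the evolution we follow the scheme of {\sc Mielke, Roub\'i\v cek \& Stefanelli} \cite{MRS}. The limiting dissipation is a version of Ornstein's distance between stationary processes \cite{GNS}. Quasistatic evolutions of Young measures appear in \cite{Fia}, for example.

\subsection*{Outline of the paper}
Section~\ref{sec:math} contains the hypotheses and the static results, and Section~\ref{sec:pre} the tools. Compactness and the splitting of the energy are proved in Section~\ref{sec:comp}. Section~\ref{sec:soft} deals with the cell problems of the soft phase and with recovery sequences. In Section~\ref{sec:concl} we conclude the proofs and study the evolutions.

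\section{Mathematical setting and results}\label{sec:math}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain, $p,q\in(1,+\infty)$, and $f\in L^{p'}(\Omega;\R^3)$. We set $Q\coloneqq(0,1)^3$ and $Q_N\coloneqq(0,N)^3$ for $N\in\mathbb N$. Unless otherwise stated, ``periodic'' means $\Z^3$-periodic. The symbol $|\cdot|$ denotes Euclidean norms and the Lebesgue measure. Given an infinitesimal sequence $\{\eps_k\}$, we abbreviate the subscript $\eps_k$ to $k$. The following hypotheses are always in force.

\begin{enumerate}[label=\textbf{G\arabic*:},ref=G\arabic*]
\item\label{G1} $E^1\subset\R^3$ is open, connected, periodic, and locally a Lipschitz epigraph near its boundary. The set $E^0\coloneqq\R^3\setminus\overline{E^1}$ is not empty. We put $Q^i\coloneqq Q\cap E^i$.
\item\label{G2} $\Omega^0_\eps\subset\Omega\cap\eps E^0$ is measurable and $\Omega^1_\eps\coloneqq\Omega\setminus\Omega^0_\eps$. For every $U\Subset\Omega$ the set $(U\cap\eps E^0)\setminus\Omega^0_\eps$ is negligible when $\eps$ is small.
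\end{enumerate}
The soft phase may thus consist of isolated inclusions, of fibers, or of networks. It may be kept away from $\partial\Omega$ as in \cite{DGP2}, or reach it as in \cite{ACDP}.

\begin{enumerate}[label=\textbf{E\arabic*:},ref=E\arabic*]
\item\label{E1} There are $c_1,c_2>0$ such that each $W\in\{W^1\}\cup\{W^0_\eps\}$ is nonnegative and satisfies $c_1|F|^p-c_2\le W(F)\le c_2(1+|F|^p)$ on $\matr$.
\item\label{E2} Each such $W$ satisfies $|W(F)-W(F')|\le c_2(1+|F|+|F'|)^{p-1}|F-F'|$.
\item\label{E3} $W^0_\eps\to W^0$ pointwise, and hence locally uniformly.
\end{enumerate}
\begin{enumerate}[label=\textbf{H\arabic*:},ref=H\arabic*]
\item\label{H1} $K\subset\SL(3)$ is compact and not empty. The function $H\colon\R^3\times K\to[0,+\infty)$ is bounded, measurable and periodic in $z$, and continuous in $G\in K$ uniformly in $z$.
\item\label{H2} $\ell_\eps\ge0$, $\ell_\eps\to\ell\in[0,+\infty)$, and $\ell_\eps/\eps\to\kappa\in[0,+\infty]$.
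\end{enumerate}
We write $\bar\kappa\coloneqq\kappa$ if $\kappa<+\infty$, and $\bar\kappa\coloneqq0$ otherwise. The functional $\cJ_\eps$ is given by \eqref{eq:Jeps} on $W^{1,p}(\Omega;\R^3)\times W^{1,q}(\Omega;K)$, and equals $+\infty$ elsewhere in $L^p(\Omega;\R^3)\times L^1(\Omega;K)$.

\begin{definition}
We say that $(y_k,P_k)\to(y,P)$ \emph{on the matrix} if $\{y_k\}$ is bounded in $L^p$ and
\[
\int_{\Omega^1_k}\big(|y_k-y|+|P_k-P|\big)\dd x\to0 .
\]
Following \cite{DGP2}, we say that $y_k\to y$ \emph{in the sense of extensions} if $\{y_k\}$ is bounded in $L^p$ and there are $\tilde y_k\rightharpoonup y$ in $W^{1,p}(\Omega;\R^3)$ with $\tilde y_k=y_k$ a.e.\ in $\Omega^1_k$.
\end{definition}

Limits are unique, because the characteristic functions of $\Omega^1_k$ converge weakly to $|Q^1|>0$.

We now introduce the limiting densities. With $\alpha\coloneqq\chi_{E^1}+\ell^q\chi_{E^0}$, let
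\begin{align*}
W^1_\homo(F,G)&\coloneqq\inf_{N\in\mathbb N}\ \inf_{\phi\in W^{1,p}_0(Q_N;\R^3)}\frac1{N^3}\int_{Q_N\cap E^1}W^1\big((F+\nabla\phi)G^{-1}\big)\dd z,\\
A_\ell(\Xi)&\coloneqq\inf_{\varphi\in C^\infty_{\rm per}(\R^3;\matr)}\int_Q\alpha\,|\Xi+\nabla\varphi|^q\dd z,
\qquad H^1(G)\coloneqq\int_{Q^1}H(z,G)\dd z .
\end{align*}
By subadditivity, the infimum over $N$ is also the limit as $N\to+\infty$.

For $G\in K$, let $\cA_N(G)$ be the set of pairs $(v,R)\in C^\infty(Q_N;\R^3)\times W^{1,q}(Q_N;K)$ such that $(v,R-G)$ has compact support in $Q_N\cap E^0$. If $\kappa=+\infty$ we require in addition that $R\equiv G$. For $b\in\R^3$ we set
\begin{equation}\label{eq:V}
V_\kappa(b,G)\coloneqq\inf_{N\in\mathbb N}\ \inf_{\cA_N(G)}\frac1{N^3}\int_{Q_N\cap E^0}\Big[W^0(\nabla vR^{-1})+H(z,R)+\bar\kappa^q|\nabla R|^q-b\cdot v\Big]\dd z .
\end{equation}
On $W^{1,p}(\Omega;\R^3)\times W^{1,q}(\Omega;K)$ we define
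\begin{gather*}
\cJ^1(y,P)\coloneqq\io\Big[W^1_\homo(\nabla y,P)+H^1(P)+A_\ell(\nabla P)-f\cdot y\Big]\dd x,\\
\cJ(y,P)\coloneqq\cJ^1(y,P)+\io V_\kappa(f,P)\dd x,
\end{gather*}
and we put $\cJ\coloneqq+\infty$ elsewhere.

\begin{definition}
The set $K$ has the \emph{$q$-filling property} if there is $c>0$ such that every $u\in W^{1,q}(\mathbb S^2;K)$ is the trace of some $\hat u\in W^{1,q}(B_1;K)$ with
\[
\int_{B_1}|\nabla\hat u|^q\dd x\le c\int_{\mathbb S^2}\big(1+|\nabla u|^q\big)\dd\mathcal H^2 .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Assume the following, which is no restriction if $\kappa=+\infty$:
\begin{enumerate}[label=\textup{\textbf{K\arabic*:}},ref=K\arabic*]
\item\label{K1} if $\kappa=0$, any two points of $K$ are joined by a Lipschitz path in $K$;
\item\label{K2} if $0<\kappa<+\infty$, either $K$ has the $q$-filling property, or the connected components of $E^0$ have uniformly bounded diameters.
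\end{enumerate}
Then $\cJ_\eps$ $\Gamma$-converges to $\cJ$. More precisely, for every infinitesimal sequence $\{\eps_k\}$:
\begin{enumerate}
\item if $(y_k,P_k)\to(y,P)$ on the matrix, then $\cJ(y,P)\le\liminf_k\cJ_k(y_k,P_k)$;
\item for every $(y,P)\in W^{1,p}(\Omega;\R^3)\times W^{1,q}(\Omega;K)$ there are $(y_k,P_k)$, equal to $(y,P)$ near $\partial\Omega$ and converging to $(y,P)$ on the matrix, such that $\cJ_k(y_k,P_k)\to\cJ(y,P)$. Moreover, $y_k\to y$ in the sense of extensions and, if $\ell>0$ and $q>3$, $P_k\to P$ uniformly.
\end{enumerate}
\end{theorem}

\begin{coro}\label{cor:min}
Assume \ref{K1}--\ref{K2}. Let $y_D\in W^{1,p}(\Omega;\R^3)$ and $\cY\coloneqq(y_D+W^{1,p}_0(\Omega;\R^3))\times W^{1,q}(\Omega;K)$. Then $\inf_\cY\cJ_k\to\min_\cY\cJ$, and every sequence of almost minimizers has a subsequence that converges on the matrix to a minimizer of $\cJ$ in $\cY$.
\end{coro}

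\begin{remark}
Let $\ell_\eps=1$, $f=0$ and $H=H(G)$. Then $A_1(\Xi)=|\Xi|^q$. Since Dacorogna's formula for the quasiconvex envelope does not depend on the domain,
\[
V_\infty(0,G)=|Q^0|\Big(\inf_{v\in W^{1,p}_0(Q;\R^3)}\int_QW^0(\nabla v\,G^{-1})\dd z+H(G)\Big).
\]
For $p=2$ and $q>3$ we thus recover \cite[Theorem~2.7]{DGP2}, with the convergence used there and for every compact $K$.

The other regimes give different limits. For instance, if $W^0=|\cdot|^p$ and $H=H(G)$, then $V_\infty(0,G)=|Q^0|H(G)$, whereas $V_0(0,G)=|Q^0|\min_KH$ under \ref{K1}. In all regimes, $N=1$ suffices in \eqref{eq:V} when $Q^0\Subset Q$.
\end{remark}

By a \emph{manifold} we shall mean a compact, connected, smooth submanifold of a Euclidean space, possibly with boundary.

\begin{proposition}\label{prop:fill}
The compact set $K$ has the $q$-filling property in each of these cases:
\begin{enumerate}
\item $q<3$;
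\item $K$ is contractible by a Lipschitz homotopy;
\item $K$ is a manifold, $\pi_1(K)$ is finite, and $\pi_2(K)=0$.
\end{enumerate}
\end{proposition}

Case (3) includes the rotation-invariant sets $\{G\in\SL(3):|G|\le M\}$ with $M>\sqrt3$, because the polar decomposition deforms them onto $\mathsf{SO}(3)$. For these sets Theorem~\ref{thm:main} holds for all $q$, all $\kappa$, and all geometries.

\begin{theorem}\label{thm:sharp}
Let $K\subset\SL(3)$ be a manifold and $\ell_\eps=\kappa\eps$ with $0<\kappa<+\infty$. If $q\ge3$ and $\pi_2(K)\ne0$, there are data satisfying the standing hypotheses, with $E^0$ made of straight fibers, and two choices of $\{\Omega^0_\eps\}$ that differ only in a boundary layer of width $\eps$, for which the conclusion of Theorem~\ref{thm:main} cannot hold with one and the same limit.

Consequently, if $\pi_1(K)$ is finite, that conclusion holds for all data satisfying the standing hypotheses if and only if $q<3$ or $\pi_2(K)=0$.
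\end{theorem}

The two choices are those of \cite{DGP2} and of \cite{ACDP}. The hardening in our example depends on $z$.

\begin{remark}
Hypothesis \ref{K1} cannot be dropped either. Let $K=\gamma([0,1])$ be a simple arc, where $\gamma$ is locally Lipschitz on $(0,1]$ and has infinite length. Take $W^0_\eps=W^1=|\cdot|^p$, $f=0$ and $H(G)=|G-\gamma(1)|$. Then $V_0(0,\gamma(r))=0$ for $r>0$. On the other hand, absolute continuity on lines forces $R\equiv\gamma(0)$ in $\cA_N(\gamma(0))$, so that $V_0(0,\gamma(0))>0$. Thus $\cJ(0,\cdot)$ is not lower semicontinuous along constant maps, and $\cJ$ is not the $\Gamma$-limit.
\end{remark}

\section{Preliminaries}\label{sec:pre}

\subsection{Tools for unconstrained maps}
We use four classical results. In all of them $U\subset\R^3$ is open and bounded and $1<r<+\infty$.

\begin{enumerate}[label=\textbf{T\arabic*:},ref=T\arabic*]
\item\label{T1} \emph{Decomposition} \cite[Lemma~1.2]{FMP}. Let $U$ be Lipschitz and $u_k\rightharpoonup u$ in $W^{1,r}(U;\R^d)$. Along a subsequence there are $u_k'\rightharpoonup u$ such that $\{|\nabla u'_k|^r\}$ is equiintegrable and $|\{\nabla u_k'\ne\nabla u_k\}|\to0$.

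\item\label{T2} \emph{Relaxation} \cite{AF}, \cite[Chapters 8--9]{Dac}. Let $w(z,F)\ge0$ be a Carath\'eodory function with $c^{-1}|F|^r-c\le w\le c(1+|F|^r)$. Its quasiconvex envelope $\cQ w$ in $F$ is a Carath\'eodory function, and $u\mapsto\int_U\cQ w(z,\nabla u)$ is sequentially weakly lower semicontinuous on $W^{1,r}$. Every $u\in W^{1,r}$ is the weak limit of maps $u_j\in u+W^{1,r}_0$ with $\int_Uw(z,\nabla u_j)\to\int_U\cQ w(z,\nabla u)$.

\item\label{T3} \emph{Homogenization} \cite[Theorem~14.5]{BD}. Let $w$ be a Carath\'eodory function, periodic in $z$, with $0\le w\le c(1+|F|^r)$. If $u_k\rightharpoonup u$ in $W^{1,r}(U;\R^d)$, then
\[
\liminf_k\int_Uw\Big(\frac x{\eps_k},\nabla u_k\Big)\dd x\ge\int_Uw_\homo(\nabla u)\dd x,
\]
where $w_\homo(F)\coloneqq\inf_N\inf_{\phi\in W^{1,r}_0(Q_N)}N^{-3}\int_{Q_N}w(z,F+\nabla\phi)$. The quoted theorem assumes coercivity; apply it to $w+\eta|F|^r$ and let $\eta\to0$.

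\item\label{T4} \emph{Extension} \cite[Theorem~2.1]{ACDP}. There are linear extension operators $\sT_\eps\colon W^{1,r}(U\cap\eps E^1)\to W^{1,r}_\loc(U)$ and a constant $c=c(E^1,r)$ such that, with $U_\eps\coloneqq\{x\in U:\dist(x,\partial U)>c\eps\}$,
\[
\|\sT_\eps u\|_{L^r(U_\eps)}\le c\|u\|_{L^r(U\cap\eps E^1)},\qquad\|\nabla\sT_\eps u\|_{L^r(U_\eps)}\le c\|\nabla u\|_{L^r(U\cap\eps E^1)} .
\]
\end{enumerate}

We also recall Poincar\'e's inequality in the form
\begin{equation}\label{eq:cellP}
\|u\|_{L^p(Q)}\le c\big(\|u\|_{L^p(Q^1)}+\|\nabla u\|_{L^p(Q)}\big).
\end{equation}

\begin{lemma}[cf.\ {\cite[Proposition~3.4]{DGP2}}]\label{lem:coerc}
Let $\cY$ be as in Corollary~\ref{cor:min}. There are $c,C>0$, which depend on $f$ only through a bound on $\|f\|_{L^{p'}}$, such that for small $\eps$ and all $(y,P)\in\cY$
\[
\|y\|^p_{L^p(\Omega)}+\|\nabla y\|^p_{L^p(\Omega^1_\eps)}+\|\eps\nabla y\|^p_{L^p(\Omega)}\le c\,\cJ_\eps(y,P)+C .
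\]
\end{lemma}

\begin{proof}
Extend $u\coloneqq y-y_D$ by zero, choose balls with $\Omega\Subset B\Subset B'$, and apply \ref{T4} in $B'$. The map $\sT_\eps u$ vanishes on $(B\setminus\Omega)\cap\eps E^1$, whose measure is bounded from below. Hence
\[
\|u\|_{L^p(\eps E^1)}\le\|\sT_\eps u\|_{L^p(B)}\le c\|\nabla\sT_\eps u\|_{L^p(B)}\le c\|\nabla u\|_{L^p(\eps E^1)} .
\]
Rescaling \eqref{eq:cellP} and summing over the cells, we get $\|u\|_{L^p}\le c\|\nabla u\|_{L^p(\eps E^1)}+c\|\eps\nabla u\|_{L^p}$. We conclude by \ref{E1}, the bound $|F|\le c|FG^{-1}|$ for $G\in K$, and Young's inequality.
\end{proof}

\subsection{Unfolding and Young measures on patterns}
Consider the Polish spaces
\[
\cR\coloneqq L^1_\loc(\R^3;K),\qquad\cX\coloneqq L^p_\loc(\R^3;\R^3)\times\cR .
\]
We call their elements \emph{patterns}. A probability measure on a product of these spaces is \emph{stationary} if it is invariant under the simultaneous shifts $\tau_tu\coloneqq u(\cdot+t)$, $t\in\Z^3$.

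Outside $\Omega$ we extend vector fields by $0$, and $K$-valued maps by a fixed element of $K$. The \emph{unfolding} of $u$ at $x$ is the pattern
\[
\sS_ku(x)\colon z\mapsto u\big(\eps_k\lfloor x/\eps_k\rfloor+\eps_kz\big),\qquad z\in\R^3 .
\]
The integral of $\sS_ku(x)$ over $Q$ is the mean of $u$ on the cell that contains $x$. Inside $\Omega$ we have $\nabla_z\sS_ku=\sS_k(\eps_k\nabla u)$. For a fixed $u\in L^1$ we have $\io\int_Q|\sS_ku(x)(z)-u(x)|\dd z\dd x\to0$.

Measurable maps $\xi_k$ from $\Omega$ into a Polish space \emph{generate} the Young measure $\mu=\{\mu_x\}$ if their laws are tight and the images of the Lebesgue measure under $x\mapsto(x,\xi_k(x))$ converge narrowly to $\mathrm dx\otimes\mu_x$. Every sequence with tight laws has a generating subsequence. For a generating sequence,
\begin{equation}\label{eq:Y1}
\io\varphi(x,\xi_k(x))\dd x\to\io\int\varphi(x,\cdot)\dd\mu_x\dd x
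\end{equation}
whenever $\varphi$ is a Carath\'eodory function and $\{\varphi(\cdot,\xi_k)\}$ is equiintegrable; see \cite{Val}. Next, let $e_k,e\ge0$ be Borel functions such that $e(\xi)\le\liminf_ke_k(\xi'_k)$ whenever $\xi_k'\to\xi$. Skorokhod's representation theorem and Fatou's lemma give
\begin{equation}\label{eq:Y2}
\int_U\int e\dd\mu_x\dd x\le\liminf_k\int_Ue_k(\xi_k(x))\dd x\qquad\text{for all open }U\subset\Omega .
\end{equation}
Finally, $\sS_ku(x+\eps_kt)=\tau_t\sS_ku(x)$. Testing \eqref{eq:Y1} with $\zeta(x)\varphi(\tau_t\xi)$, where $\zeta\in C_c(\Omega)$ and $\varphi$ is bounded and continuous, we see that a Young measure generated by unfoldings is stationary for a.e.\ $x$.

\subsection{Inner variations}
We fix Borel representatives of Sobolev maps and of their gradients. For $K$-valued maps we choose them with values in $K$ everywhere. The first lemma is well known, cf.\ \cite{HaL}.

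\begin{lemma}\label{lem:generic}
Let $u\in W^{1,q}_\loc(\R^3;\R^d)$, let $\omega\subset\R^3$ be a closed cube or square, and let $\Psi\colon\omega\to\R^3$ be Lipschitz. For a.e.\ $a\in\R^3$ the map $u(\Psi+a)$ belongs to $W^{1,q}(\omega)$, its gradient is $\nabla u(\Psi+a)\nabla\Psi$, and its traces on the faces of $\omega$ are its restrictions to them.
\end{lemma}

\begin{proof}
Choose smooth $u_j$ such that $w\coloneqq\sum_j(|u_j-u|+|\nabla u_j-\nabla u|)\in L^q_\loc$. By Fubini's theorem, for a.e.\ $a$ the function $w(\Psi+a)$ is $q$-integrable on $\omega$ and on its faces. For such $a$ we can pass to the limit in the chain rule for $u_j(\Psi+a)$ and in its restrictions to the faces.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $P\in W^{1,q}(\Omega;K)$, and let $h_i\colon K\to\R$, $i\in\mathbb N$, be bounded Borel functions. Let $\Phi_k\colon\Omega\to\R^3$ be equi-Lipschitz maps that converge uniformly to the identity and coincide with it outside a compact set $C\subset\Omega$. Then, for large $k$, there are $P_k'\in W^{1,q}(\Omega;K)$ such that:
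\begin{enumerate}
\item $P_k'=P$ outside a fixed compact subset of $\Omega$;
\item $P_k'\to P$, $h_i(P_k')\to h_i(P)$ for all $i$, and $\nabla P'_k-\nabla P\,\nabla\Phi_k\to0$ in $L^q(\Omega)$;
\item $P_k'$ is constant on every open set on which $\Phi_k$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an open set $U$ with $C\subset U\Subset\Omega$, and $\zeta\in C_c^\infty(\Omega;[0,1])$ with $\zeta=1$ on $U$. Let $r_k\coloneqq\|\Phi_k-\id\|_\infty+1/k$, and $\Psi_{k,a}\coloneqq\Phi_k+\zeta a$ for $|a|<r_k$. We claim that for every Borel map $w\in L^q(\Omega;\R^d)$
\begin{equation}\label{eq:avg}
\frac1{|B_{r_k}|}\int_{B_{r_k}}\io|w\circ\Psi_{k,a}-w|^q\dd x\dd a\to0 .
\end{equation}
By Fubini's theorem, the contribution of $U$ is at most $8\sup_{|a|\le2r_k}\|w(\cdot+a)-w\|^q_{L^q(U)}$. On $\Omega\setminus C$ the map $\Psi_{k,a}$ agrees with $\id+\zeta a$, a diffeomorphism of $\Omega$ that tends to the identity in $C^1$ uniformly in $a$. This proves \eqref{eq:avg}.

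By the last observation and Lemma~\ref{lem:generic}, $P\circ\Psi_{k,a}\in W^{1,q}(\Omega;K)$ for a.e.\ $a$, and its gradient is $(\nabla P\circ\Psi_{k,a})(\nabla\Phi_k+a\otimes\nabla\zeta)$. We add up \eqref{eq:avg} for $w=P$, $w=\nabla P$ and $w=2^{-i}(1+\|h_i\|_\infty)^{-1}h_i(P)$, $i\in\mathbb N$. We then pick an admissible $a_k$ at which the sum of the inner integrals does not exceed its mean, and set $P'_k\coloneqq P\circ\Psi_{k,a_k}$. Property (3) holds because an open set on which $\Phi_k$ is constant lies in $C$, where $\zeta=1$.
\end{proof}

Inner variations suffice to attain $A_\ell$. We regard $\Xi$ as a linear map from $\R^3$ to $\matr$.

\begin{lemma}\label{lem:corr}
We have $A_\ell(\Xi)=\inf\big\{\int_Q\alpha\,|\Xi(I+\nabla\psi)|^q\dd z:\psi\in C^\infty_{\rm per}(\R^3;\R^3)\big\}$.
\end{lemma}

\begin{proof}
The choice $\varphi=\Xi\psi$ gives one inequality. Conversely, given $\varphi$, let $\psi\coloneqq\Xi^+\varphi$, where $\Xi^+$ is the pseudoinverse. Since $\Xi\Xi^+$ is the orthogonal projection onto the range of $\Xi$, we have $|\Xi(I+\nabla\psi)|=|\Xi\Xi^+(\Xi+\nabla\varphi)|\le|\Xi+\nabla\varphi|$.
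\end{proof}

\subsection{The filling property}
Case (3) of Proposition~\ref{prop:fill} is close to the linear extension estimates of \cite{HL,VS}, and we claim no novelty for it. We give a direct proof, which uses the dual skeleton of \cite{HL} and successive perturbations in the manner of \cite{Don}.

\begin{proof}[Proof of Proposition~\ref{prop:fill}]
In case (1) take $\hat u(x)=u(x/|x|)$. In case (2) take $\hat u(x)=\Gamma((2|x|-1)^+,u(x/|x|))$, where $\Gamma$ is a Lipschitz homotopy from a constant to the identity of $K$. We turn to case (3), with $q\ge3$.

\step{Step 1: reduction}
The map $u$ is continuous and lifts to the universal cover of $K$, which is compact. We may therefore assume that $K\subset\R^d$, $d\ge3$, is a manifold with $\pi_1(K)=\pi_2(K)=0$. There are $\eta_0>0$, a finite union $Y$ of closed cubes of a grid that contains the closed $\eta_0$-neighborhood of $K$, and a Lipschitz retraction $\Pi\colon Y\to K$.

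Let $X$ be the union of the finitely many $(d-3)$-dimensional affine subspaces of the dual grid that meet $Y$. Radial projections from the centers of the faces deform $Y\setminus X$ onto the $2$-skeleton of $Y$, on which $\Pi$ is null-homotopic. Hence $\Pi|_{Y\setminus X}$ is null-homotopic. For each $c_*>0$ the homotopy can be made Lipschitz on the compact set $\{\xi\in Y:\dist(\xi,X)\ge c_*\}$, by uniform approximation and composition with $\Pi$.

It therefore suffices to find $\beta\colon\mathbb S^2\to\R^d$ with
\begin{equation}\label{eq:beta}
|\beta|\le\eta_0,\qquad\dist(u+\beta,X)\ge c_*,\qquad\int_{\mathbb S^2}|\nabla\beta|^q\le c\int_{\mathbb S^2}(1+|\nabla u|^q),
\end{equation}
where $c_*,c>0$ do not depend on $u$. Indeed, we then define $\hat u$ by the homotopy $\Pi(u+\theta\beta)$, $0\le\theta\le1$, on $\{2/3\le|x|\le1\}$, by the null-homotopy applied to $u+\beta$ on $\{1/3\le|x|\le2/3\}$, and as a constant on $B_{1/3}$.

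\step{Step 2: a covering}
Let $\sigma\coloneqq5/2$ and $w\coloneqq(1+|\nabla u|)^\sigma$. Using geodesic balls, define $r(x)\in(0,1)$ by $r^{\sigma-2}\int_{B(x,r)}w=1$. Inclusions between balls show that $r$ is $1$-Lipschitz. Moreover, $r^{-\sigma}$ is bounded by a multiple of the maximal function of $w$. As $q>\sigma$,
\begin{equation}\label{eq:maxf}
\int_{\mathbb S^2}r^{-q}\le c\int_{\mathbb S^2}(1+|\nabla u|^q).
\end{equation}
Take a maximal disjoint family of balls $B(x_i,r(x_i)/100)$. The balls $B^i\coloneqq B(x_i,r(x_i)/10)$ cover $\mathbb S^2$. Doubled balls $2B^i$ that intersect have comparable radii, so they can be sorted into $n_0$ classes of disjoint balls, where $n_0$ is an absolute constant.

Let $\zeta_i$ be cutoff functions between $B^i$ and $2B^i$ with $|\nabla\zeta_i|\le c/r(x_i)$. Any $\beta=\sum_i\zeta_ia_i$ with $|a_i|\le\eta_0$ satisfies $|\nabla\beta|\le c/r$, and hence the last bound in \eqref{eq:beta} by \eqref{eq:maxf}. Furthermore, $(u+\beta)|_{B^i}$, rescaled to the closed unit disc $\mathbb D$, lies in a fixed closed ball $\mathcal B$ of $W^{1,\sigma}(\mathbb D;\R^d)$. The set $\mathcal B$ is compact for the uniform convergence.

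\step{Step 3: general position}
If $v\in\mathcal B$, then $\mathcal H^\sigma(v(\mathbb D))=0$. To see this, extend $v$ to a square and split it into $n^2$ equal squares. By Morrey's inequality, the $\sigma$-th powers of the diameters of their images add up to at most $cn^{2-\sigma}$. Since $\sigma<3$ and $X$ has codimension $3$, $v(\mathbb D)+a$ misses $X$ for a.e.\ $a$. By compactness, for every $\eta>0$ there is $c(\eta)\in(0,\eta]$ such that each $v\in\mathcal B$ admits $a$ with $|a|\le\eta$ and $\dist(v(\mathbb D)+a,X)\ge c(\eta)$.

Put $\eta_1\coloneqq\eta_0/2$ and $\eta_{j+1}\coloneqq c(\eta_j)/4$, and choose the vectors $a_i$ class by class. In the $j$-th class we take $|a_i|\le\eta_j$ such that the map constructed so far has distance at least $c(\eta_j)$ from $X$ on $B^i$. The later classes change it by at most $\frac43\eta_{j+1}<c(\eta_j)/2$. Hence \eqref{eq:beta} holds with $c_*=\min_jc(\eta_j)/2$.
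\end{proof}

\section{Compactness and splitting}\label{sec:comp}

We describe the limits of sequences with bounded energy by recording the statistics of the patterns in the soft phase. Hypotheses \ref{K1}--\ref{K2} are not used in this section.

For $G\in K$, a pattern $(v,R)\in W^{1,p}_\loc(\R^3;\R^3)\times W^{1,q}_\loc(\R^3;K)$ is \emph{$G$-admissible} if $(v,R)=(0,G)$ a.e.\ in $E^1$ and, in case $\kappa\in\{0,+\infty\}$, $R\equiv G$. Let $\cM(G)$ be the set of stationary probability measures on $\cX$ that are concentrated on such patterns and for which $\int_Q(|\nabla v|^p+|\nabla R|^q)\dd z$ is integrable.

A \emph{state} is a triple $s=(y,P,\mu)$, where $(y,P)\in W^{1,p}(\Omega;\R^3)\times W^{1,q}(\Omega;K)$ and $\mu$ is a Young measure with $\mu_x\in\cM(P(x))$ for a.e.\ $x$ and
\[
\io\int\!\!\int_Q\big(|\nabla v|^p+|\nabla R|^q\big)\dd z\dd\mu_x\dd x<+\infty .
\]
Its mean deformation $\bar y(x)\coloneqq y(x)+\int\!\int_Qv\dd z\dd\mu_x$ belongs to $L^p$ by \eqref{eq:cellP}.

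Let $g_\eps(z,G,F)\coloneqq W^0_\eps(FG^{-1})+H(z,G)$, and set
\[
g^*_\eps\coloneqq g_\eps\quad\text{if }\kappa>0,\qquad g_\eps^*(z,G,F)\coloneqq\min_{G'\in K}g_\eps(z,G',F)\quad\text{if }\kappa=0 .
\]
We define $g$ and $g^*$ in the same way from $W^0$. All these functions satisfy bounds of the form \ref{E1}--\ref{E2} in $F$. For $F$ in a bounded set they are equicontinuous in $G$, and $g_\eps\to g$, $g^*_\eps\to g^*$ uniformly. The energies of a pattern and of a state are
\begin{gather*}
e_b(v,R)\coloneqq\int_{Q^0}\Big[\cQ g^*(z,R,\nabla v)+\bar\kappa^q|\nabla R|^q-b\cdot v\Big]\dd z,\\
\cE(s)\coloneqq\cJ^1(y,P)+\io\int e_{f(x)}\dd\mu_x\dd x .
\end{gather*}

\begin{lemma}[Compactness]\label{lem:cpt}
Let $\|y_k\|_{L^p}\le C$ and $\cJ_k(y_k,P_k)\le C$. There is a state $s=(y,P,\mu)$ such that, along a subsequence:
\begin{enumerate}
\item $(y_k,P_k)\to(y,P)$ on the matrix, $\sT_ky_k\rightharpoonup y$ in $W^{1,p}_\loc$, and $\sT_kP_k\rightharpoonup P$ in $W^{1,q}_\loc$; if $\ell>0$, also $P_k\rightharpoonup P$ in $W^{1,q}(\Omega)$;
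\item $\xi_k\coloneqq\sS_k(y_k-y,P_k^*)$ generates $\mu$, where $P_k^*\coloneqq P_k$ if $\kappa>0$ and $P^*_k\coloneqq P$ if $\kappa=0$;
\item $y_k\rightharpoonup\bar y$ in $L^p$.
\end{enumerate}
If $(y_k,P_k)\in\cY$ for all $k$, then $(y,P)\in\cY$.
\end{lemma}

When (1)--(3) hold, we say that $(y_k,P_k)$ \emph{converges to the state} $s$.

\begin{proof}
The hypotheses give
\begin{equation}\label{eq:bounds}
\|\nabla y_k\|_{L^p(\Omega^1_k)}+\eps_k\|\nabla y_k\|_{L^p(\Omega)}+\|\nabla P_k\|_{L^q(\Omega^1_k)}+\ell_k\|\nabla P_k\|_{L^q(\Omega)}\le C .
\end{equation}
By \ref{T4}, on every $U\Subset\Omega$ the extensions are eventually bounded in the respective Sobolev norms, by a constant that does not depend on $U$. Rellich's theorem yields limits $y\in W^{1,p}(\Omega)$ and $P\in W^{1,q}(\Omega)$. Convergence on the matrix follows, because $\{y_k\}$ and $\{P_k\}$ are equiintegrable. Moreover,
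\[
|Q^1|\io\dist(P,K)\dd x=\lim_k\int_{\Omega^1_k}\dist(P,K)\dd x=0 .
\]
If $\ell>0$, then $\{P_k\}$ is bounded in $W^{1,q}(\Omega)$, and its limit must be $P$. This proves (1). If $(y_k,P_k)\in\cY$, we apply the same argument in a larger ball to $y_k-y_D$, extended by zero. The limit is a Sobolev map that vanishes outside $\Omega$, so $y-y_D\in W^{1,p}_0$.

By \eqref{eq:bounds}, $\|\eps_k\nabla P^*_k\|_{L^q}$ is bounded, and it is infinitesimal if $\kappa\in\{0,+\infty\}$. Write $\xi_k(x)=(v_{k,x},R_{k,x})$. For all $L>0$ and $U\Subset\Omega$,
\[
\limsup_k\int_U\Big(\|v_{k,x}\|^p_{W^{1,p}(B_L)}+\|\nabla R_{k,x}\|^q_{L^q(B_L)}\Big)\dd x\le c_L,
\]
with $c_L$ independent of $U$. By Chebyshev's inequality and Rellich's theorem, the restrictions of $\xi_k$ to each $B_L$ have tight laws, and hence so does $\xi_k$. A subsequence generates a stationary Young measure $\mu$. By \eqref{eq:Y2}, $\mu$ is concentrated on Sobolev patterns, it has the required integrability, and $\nabla R=0$ almost surely if $\kappa\in\{0,+\infty\}$.

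Testing \eqref{eq:Y1} with $\int_{Q^1}(|v|+|R-P(x)|)\dd z$ and using (1), we find that $(v,R)=(0,P(x))$ on $Q^1$ almost surely. By stationarity this holds on $E^1$, so $s$ is a state. Testing with $w(x)\cdot\int_Qv\dd z$, $w\in L^{p'}$, shows that the cell averages of $y_k-y$ converge weakly to $\bar y-y$. This gives (3).
\end{proof}

\begin{proposition}[Splitting]\label{prop:split}
If $(y_k,P_k)$ has bounded energy and converges to the state $s$, then $\cE(s)\le\liminf_k\cJ_k(y_k,P_k)$.
\end{proposition}

\begin{proof}
The load converges to $-\io f\cdot\bar y$, which is the sum of the terms of $\cE(s)$ that contain $f$. By \ref{H1} and approximation of $P$ with simple functions, $\int_{\Omega^1_k}H(x/\eps_k,P_k)\to\io H^1(P)$. The remaining terms are nonnegative, so it suffices to bound them from below on an arbitrary Lipschitz set $U\Subset\Omega$. We pass to subsequences without further mention.

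\step{The elastic energy of the matrix}
By \ref{E2}, $|W^1(FG^{-1})-W^1(FG'^{-1})|\le c|G-G'|(1+|F|^p)$ for $G,G'\in K$. Thanks to the coercivity in \ref{E1}, $W^1_\homo(F,\cdot)$ satisfies the same estimate. Let $u_k$ be obtained from $\sT_ky_k$ by \ref{T1}. Let $P^j\to P$ in $L^1$, where each $P^j$ is $K$-valued and constant on the cubes of a grid. By equiintegrability and \ref{T3},
\begin{align*}
\liminf_k\int_{\Omega^1_k}W^1(\nabla y_kP_k^{-1})&\ge\liminf_k\int_{U\cap\eps_kE^1}W^1\big(\nabla u_k(P^j)^{-1}\big)-r_j\\
&\ge\int_UW^1_\homo(\nabla y,P^j)-r_j,
\end{align*}
where $r_j\to0$. In the limit we obtain $\int_UW^1_\homo(\nabla y,P)$.

\step{The plastic gradient}
Apply \ref{T3} with $w(z,\Xi)=\alpha(z)|\Xi|^q$ to $P_k$ if $\ell>0$, and to $\sT_kP_k$ if $\ell=0$. Averaging a competitor over its integer translates shows, by convexity, that $w_\homo\ge A_\ell$. This gives the term $\int_UA_\ell(\nabla P)$. If $\bar\kappa>0$, then $\ell=0$ and only the matrix has been used so far. In that case unfolding and \eqref{eq:Y2} give in addition
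\[
\liminf_k\ \ell_k^q\int_{\Omega^0_k}|\nabla P_k|^q\dd x\ge\bar\kappa^q\int_U\int\!\!\int_{Q^0}|\nabla R|^q\dd z\dd\mu_x\dd x .
\]

\step{The remaining energy of the soft phase}
On $\cX$ define $e_k(v,R)\coloneqq\int_{Q^0}g_k^*(z,R,\nabla v)$ and $e(v,R)\coloneqq\int_{Q^0}\cQ g^*(z,R,\nabla v)$, with the value $+\infty$ if $v\notin W^{1,p}(Q^0)$. Since $\eps_k\nabla y\to0$ in $L^p$,
\[
\int_{\Omega^0_k}g_k\Big(\frac x{\eps_k},P_k,\eps_k\nabla y_k\Big)\dd x\ge\int_Ue_k(\xi_k(x))\dd x-o(1).
\]
By \eqref{eq:Y2}, it remains to show that $e(v,R)\le\liminf_ke_k(v_k,R_k)$ if $(v_k,R_k)\to(v,R)$ in $\cX$. We may assume that $v_k\rightharpoonup v$ in $W^{1,p}(Q^0)$. On a Lipschitz open set $O\Subset Q^0$, let $v_k'$ be given by \ref{T1}. The difference $g^*_k(z,R_k,\nabla v_k')-g^*(z,R,\nabla v'_k)$ is equiintegrable and tends to $0$ in measure. Hence, by \ref{T2},
\[
\liminf_ke_k(v_k,R_k)\ge\liminf_k\int_Og^*(z,R,\nabla v_k')\dd z\ge\int_O\cQ g^*(z,R,\nabla v)\dd z .
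\]
We conclude by letting $O$ invade $Q^0$.
\end{proof}

\section{$\Gamma$-limit of the soft component}\label{sec:soft}

In this section we assume \ref{K1}--\ref{K2}. With a view to the evolution problem, we include the cost of leaving a given plastic strain. We thus fix a continuous function $D\colon K\times K\to[0,+\infty)$, with $D=0$ if $\kappa=0$, and put $\cD(\bar P,P)\coloneqq\io D(\bar P,P)\dd x$. For Theorem~\ref{thm:main} only $D=0$ is needed.

\subsection{The cell problems}
For $b\in\R^3$ and $\bar R\in\cR$ let
\[
\cF_N(v,R;b,\bar R)\coloneqq\int_{Q_N\cap E^0}\Big[g(z,R,\nabla v)+\bar\kappa^q|\nabla R|^q-b\cdot v\Big]\dd z+\int_{Q_N}D(\bar R,R)\dd z,
\]
and let $\cF^*_N$ be the same functional with $\cQ g^*$ in place of $g$. Let $\cA_{N,n}(G)$ consist of the pairs in $\cA_N(G)$ such that $|\nabla v|\le n$, $\|\nabla R\|_{L^q}\le n$, and $(v,R-G)$ is supported in
\[
S_{N,n}\coloneqq\{z\in Q_N:\dist(z,E^1\cup\partial Q_N)\ge1/n\}.
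\]
We denote by $m_N(b,G,\bar R)$ and $m_{N,n}(b,G,\bar R)$ the infima of $N^{-3}\cF_N(\cdot\,;b,\bar R)$ over $\cA_N(G)$ and $\cA_{N,n}(G)$. Testing with $(0,G)$ and using \eqref{eq:cellP}, we see that
\begin{equation}\label{eq:m}
-c(1+|b|^{p'})\le m_N\le m_{N,n}\le c,\qquad m_{N,n}\downarrow m_N\quad\text{as }n\to+\infty .
\end{equation}
If $D=0$, periodic repetition of competitors shows that $m_{j!}\downarrow V_\kappa$ as $j\to+\infty$.

\begin{lemma}\label{lem:m}
\begin{enumerate}
\item The function $m_{N,n}$ is continuous in $(b,\bar R)$ uniformly with respect to $G$, it is lower semicontinuous in $G$, and $|m_{N,n}|\le c_{N,n}(1+|b|)$. If $\kappa=+\infty$, it is continuous in $G$. In particular, $m_N$ and $V_\kappa$ are Borel functions.
\item Let $(v,R)\in W^{1,p}(Q_N;\R^3)\times W^{1,q}(Q_N;K)$. Assume that $(v,R-G)$ has compact support in $Q_N\cap E^0$, and that $R\equiv G$ if $\kappa\in\{0,+\infty\}$. Then
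\[
N^3m_N(b,G,\bar R)\le\cF^*_N(v,R;b,\bar R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Competitors satisfy $|v|\le nN$ and $|\nabla v|\le n$, and $D$ is uniformly continuous. This gives every claim except the lower semicontinuity. Let $G_j\to G$, and let $(v_j,R_j)\in\cA_{N,n}(G_j)$ be almost optimal. Along a subsequence $R_j\rightharpoonup R$ in $W^{1,q}$ and $R_j\to R$ in $L^1$. Then $(v_j,R)\in\cA_{N,n}(G)$ and $\cF_N(v_j,R)\le\cF_N(v_j,R_j)+o(1)$.

(2) Put $O\coloneqq Q_N\cap E^0$. By \ref{T2} and density, there are $v_j\in C^\infty_c(O;\R^3)$ with $v_j\rightharpoonup v$ and $\int_Og^*(z,R,\nabla v_j)\to\int_O\cQ g^*(z,R,\nabla v)$. This settles the case $\kappa>0$.

Let $\kappa=0$, and fix $j$ and $\eta>0$. There are finitely many $G_i\in K$ and a measurable partition $\{O_i\}$ of $O$ such that $g(z,G_i,\nabla v_j)\le g^*(z,G,\nabla v_j)+\eta$ on $O_i$. Choose compact sets $C_i\subset O_i$, and functions $\zeta_i\in C_c^\infty(O;[0,1])$ with disjoint supports and $\zeta_i=1$ on $C_i$. By \ref{K1} there are Lipschitz paths $\gamma_i\colon[0,1]\to K$ from $G$ to $G_i$. The map $R'\coloneqq G+\sum_i(\gamma_i(\zeta_i)-G)$ takes values in $K$, and $(v_j,R')\in\cA_N(G)$. As $\bar\kappa=0$, its gradient costs nothing. We conclude by letting $\sum_i|O_i\setminus C_i|\to0$, then $\eta\to0$, and then $j\to+\infty$.
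\end{proof}

\subsection{Closing a pattern}
We now turn a pattern on $\R^3$ into one with compact support, at a cost of surface order.

\begin{lemma}\label{lem:close}
For every $\rho\in(0,1)$ there are $L,c>0$ with the following property. Let $(v,R)$ be $G$-admissible and equal to $(0,G)$ on the $\rho$-neighborhood of $E^1$. Let $N>2L$ and $\Lambda_N\coloneqq\{z\in\R^3:\dist(z,\partial Q_N)<L\}$. Then there is a pair $(v',R')$ as in Lemma~\ref{lem:m}\textup{(2)} that equals $(v,R)$ on $Q_N\setminus\Lambda_N$ and satisfies
\[
\int_{Q_N\cap\Lambda_N}\big(|v'|^p+|\nabla v'|^p+|\nabla R'|^q\big)\dd z\le c\int_{\Lambda_N}\big(1+|v|^p+|\nabla v|^p+|\nabla R|^q\big)\dd z .
\]
\end{lemma}

\begin{proof}
We obtain $v'$ by multiplying $v$ by a cutoff function. If $\kappa\in\{0,+\infty\}$ we take $R'\equiv G$. If the components of $E^0$ have bounded diameters, we keep $R$ on those whose closure lies in $Q_N$ and put $R'=G$ elsewhere. By \ref{K2}, we are left with the case in which $K$ has the $q$-filling property. By a bi-Lipschitz change of variables, this property also holds on cubes.

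\step{Step 1: pushing the edges of a grid into the matrix}
Fix an integer $M>2\sqrt3/\rho$, and consider the grid of closed cubes of side $1/M$ with vertices in $M^{-1}\Z^3$. Let $Z$ be the union of the grid cubes that meet $\overline{E^1}$. It is periodic and connected, it contains $\overline{E^1}$ in its interior, and $R=G$ on $Z+B_{\rho/2}$.

There is a Lipschitz map $h\colon\R^3\to\R^3$ such that
\begin{equation}\label{eq:h}
h-\id\text{ is periodic},\qquad h=\id\text{ on }Z,\qquad h\text{ maps every edge of the grid into }Z .
\end{equation}
Indeed, set $h=\id$ on $Z$ and send each vertex outside $Z$ to a vertex of $Z$. Since $Z$ is connected, each edge not contained in $Z$ can be sent to an edge path in $Z$ that joins the images of its endpoints. We make these choices for the finitely many classes modulo $\Z^3$ and repeat them periodically. Then $h-\id$ is Lipschitz and periodic on the union of $Z$ and of the edges. McShane's formula, applied to each component, extends it to $\R^3$ with the same properties.

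\step{Step 2: making $R$ constant on the edges of a cut}
Let $C\coloneqq[2,N-2]^3$. Let $\eta,\zeta\colon C\to[0,1]$ be $1$-Lipschitz functions such that $\eta=1$ on $\partial C$, $\eta=0$ where $\dist(\cdot,\partial C)\ge1$, $\zeta=1$ where $\dist(\cdot,\partial C)\le2$, and $\zeta=0$ where $\dist(\cdot,\partial C)\ge3$. For $|a|<\rho/2$ and $z\in C$ set
\[
R_a(z)\coloneqq R\big(z+\eta(z)(h(z)-z)+\zeta(z)a\big).
\]
By \eqref{eq:h}, $R_a=G$ on $Z\cap C$ and on all grid edges contained in $\partial C$. Moreover, $R_a=R$ where $\zeta=0$.

Where $\eta=0$, the inner map is the bi-Lipschitz map $z+\zeta a$. Where $\zeta=1$, we apply Lemma~\ref{lem:generic} on the grid cubes and squares, and average over $a$. The inner maps are equi-Lipschitz and move points by a bounded distance. Thus, if $L$ is large enough in terms of $h$, we find $a$ such that $R_a\in W^{1,q}(C;K)$, its trace on $\partial C$ is its restriction, this restriction has trace $G$ on the edges, and
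\begin{equation}\label{eq:cut}
\int_{C\cap\Lambda_N}|\nabla R_a|^q\dd z+\int_{\partial C}|\nabla(R_a|_{\partial C})|^q\dd\mathcal H^2\le c\int_{\Lambda_N}|\nabla R|^q\dd z .
\end{equation}

\step{Step 3: capping}
Put $R'\coloneqq R_a$ on $C$. Each grid square $\Sigma\subset\partial C$ is a face of exactly one grid cube $\omega\not\subset C$, and distinct squares give distinct cubes. If $\omega\subset Z$, then $R_a=G$ on $\Sigma$, and we set $R'\coloneqq G$ on $\omega$. Otherwise, consider the map that equals $R_a$ on $\Sigma$ and $G$ on the other five faces of $\omega$. It belongs to $W^{1,q}(\partial\omega;K)$, and we let $R'$ be its filling on $\omega$. Everywhere else we set $R'\coloneqq G$.

The traces match across all faces, so $R'\in W^{1,q}(Q_N;K)$. Since $R'=G$ on $Z$ and outside $[1,N-1]^3$, the support of $R'-G$ is compact in $Q_N\cap E^0$. The estimate follows from \eqref{eq:cut} and from the filling inequality, summed over the squares.
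\end{proof}

\subsection{Lower bound for stationary patterns}

\begin{proposition}\label{prop:stat}
Let $b\in\R^3$ and $G\in K$. Let $\lambda$ be a stationary probability measure on $\cR\times\cX$ whose second marginal belongs to $\cM(G)$. Then
\[
\limsup_{N\to+\infty}\int m_N(b,G,\bar R)\dd\lambda\le\int\Big[e_b(v,R)+\int_QD(\bar R,R)\dd z\Big]\dd\lambda(\bar R,v,R).
\]
In particular, $V_\kappa(b,G)\le\int e_b\dd\mu$ for every $\mu\in\cM(G)$.
\end{proposition}

\begin{proof}
We first detach the patterns from the matrix. On the torus, cover $\partial E^1$ by finitely many sets $\{\zeta_j>0\}$, where $\zeta_j\ge0$ is smooth and compactly supported in a chart in which $E^1$ is an epigraph in some direction $n_j$. For small $\delta>0$, the diffeomorphism $\id+\delta\zeta_jn_j$ maps each of $E^1$ and $\overline{E^1}$ into itself, and maps $\overline{E^1}\cap\{\zeta_j>0\}$ into $E^1$. Let $\vartheta_\delta$ be the composition of these maps, lifted to $\R^3$. It commutes with integer translations and tends to the identity in $C^1$. It maps $\overline{E^1}$, and hence a uniform neighborhood of it, into $E^1$.

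The image of $\lambda$ under $(\bar R,v,R)\mapsto(\bar R,v\circ\vartheta_\delta,R\circ\vartheta_\delta)$ satisfies the hypotheses and has the same first marginal. As $\delta\to0$, the compositions converge to $(v,R)$ strongly in $W^{1,p}(Q)\times W^{1,q}(Q)$, with norms controlled by those of $(v,R)$ on $(-1,2)^3$. By stationarity and dominated convergence, the corresponding right-hand sides converge. We may therefore assume that, for some $\rho\in(0,1)$, almost every pattern equals $(0,G)$ on the $\rho$-neighborhood of $E^1$.

Lemmas~\ref{lem:m}(2) and~\ref{lem:close} now give, $\lambda$-almost surely,
\[
N^3m_N(b,G,\bar R)\le\cF_N^*(v,R;b,\bar R)+c\int_{\Lambda_N}\big(1+|v|^p+|\nabla v|^p+|\nabla R|^q\big)\dd z,
\]
with $c$ independent of $N$ and of the pattern. We integrate with respect to $\lambda$. By stationarity, the first term yields $N^3$ times the right-hand side of the claim, and the second one is $O(N^2)$. For the last assertion take $D=0$ and a constant $\bar R$, and recall that then $V_\kappa\le m_N$.
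\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
Let $\bar P_k\colon\Omega\to K$ be measurable maps such that $\sS_k\bar P_k$ generates $\bar\nu$. Let $(y,P)\in W^{1,p}(\Omega;\R^3)\times W^{1,q}(\Omega;K)$, $N,n\in\mathbb N$ and $\delta>0$. There are $(y_k,P_k)$, equal to $(y,P)$ outside a fixed compact subset of $\Omega$, such that $\|y_k-y\|_{L^p(\Omega^1_k)}+\|P_k-P\|_{L^1(\Omega^1_k)}\to0$ and
\[
\limsup_k\big[\cJ_k(y_k,P_k)+\cD(\bar P_k,P_k)\big]\le\cJ^1(y,P)+\io\int m_{N,n}(f(x),P(x),\cdot)\dd\bar\nu_x\dd x+\delta .
\]
\end{proposition}

\begin{proof}
We write $m\coloneqq m_{N,n}$. It suffices to obtain a fixed multiple of $\delta$ as the error.

\step{Step 1: correctors}
By density, there is a countable family of smooth maps $\phi_i$ with integer periods such that $W^1_\homo(F,G)$ is always the infimum over $i$ of the mean value of $\chi_{E^1}W^1((F+\nabla\phi_i)G^{-1})$. By monotone convergence, finitely many $\phi_i$, each used on one set of a measurable partition of $\Omega$, attain $\io W^1_\homo(\nabla y,P)$ up to $\delta/2$. We approximate the characteristic functions of these sets, boundedly and a.e., by $\zeta_i\in C_c^\infty(\Omega)$. This gives a finite sum $\phi(x,z)=\sum_i\zeta_i(x)\phi_i(z)$ with
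\begin{equation}\label{eq:phi}
\lim_k\int_{\Omega\cap\eps_kE^1}W^1\Big(\big(\nabla y+\nabla_z\phi(x,x/\eps_k)\big)P^{-1}\Big)\dd x\le\io W^1_\homo(\nabla y,P)\dd x+\delta .
\end{equation}
Here the limit is the integral of the mean values, as one sees by approximating $\nabla y$, $P$ and $\zeta_i$ with simple functions. In the same way, Lemma~\ref{lem:corr} provides a finite sum $\psi(x,z)$ of the same type with
\begin{equation}\label{eq:psi}
\lim_k\io\alpha(x/\eps_k)\big|\nabla P\big(I+\nabla_z\psi(x,x/\eps_k)\big)\big|^q\dd x\le\io A_\ell(\nabla P)\dd x+\delta .
\end{equation}
Let $U\Subset\Omega$ be an open set that contains the $x$-supports of $\phi$ and $\psi$.

\step{Step 2: freezing the plastic strain in the soft phase}
Fix an offset $\sigma\in\{0,\dots,N-1\}^3$. We call \emph{blocks} the cubes $B=\eps_k(t+Q_N)\subset U$ with $t\in\sigma+N\Z^3$. Let $f_k$ be the mean of $f$ on each block, and $f_k\coloneqq f$ elsewhere.

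If $\kappa=+\infty$, let $\theta\coloneqq0$. Otherwise, let $\theta\in C_c^\infty(Q_N\cap E^0;[0,1])$ be equal to $1$ on a nonempty open set $O\supset S_{N,n}$. On the block $B$ define
\[
\Phi_k(x)\coloneqq\big(1-\theta(x/\eps_k-t)\big)\big(x+\eps_k\psi(x,x/\eps_k)\big)+\theta(x/\eps_k-t)\,\eps_kt,
\]
and put $\Phi_k(x)\coloneqq x+\eps_k\psi(x,x/\eps_k)$ outside the blocks. These maps satisfy the hypotheses of Lemma~\ref{lem:inner}. We apply it with $h_i\coloneqq m(b_i,\cdot,\bar R_i)$, where $\{(b_i,\bar R_i)\}$ is dense in $\R^3\times\cR$, and obtain $P_k'$.

If $\kappa<+\infty$, then $P'_k$ is constant on $\eps_k(t+O)$, and we let $G_k$ be this constant on all of $B$. If $\kappa=+\infty$, we let $G_k$ be, on $B$, a point of $K$ nearest to the mean of $P$. Outside the blocks we set $G_k\coloneqq P$. We claim that
\begin{equation}\label{eq:Gk}
G_k\to P\quad\text{and}\quad h_i(G_k)\to h_i(P)\quad\text{in }L^1(\Omega)\text{ for all }i .
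\end{equation}
For $\kappa=+\infty$ this is clear, because the $h_i$ are continuous. For $\kappa<+\infty$, let $h$ be one of the $h_i$ or the identity, and let $h_B$ be the mean of $h(P)$ on $B$. Then
\[
\sum_B\int_B|h(G_k)-h_B|\dd x\le\frac{N^3}{|O|}\sum_B\int_B|h(P'_k)-h_B|\dd x\to0,
\]
and \eqref{eq:Gk} follows.

The laws of $(f,\sS_k\bar P_k)$ are tight, and $f_k\to f$ in $L^1$. We cover a compact subset of $\R^3\times\cR$ by finitely many small balls centered at points $(b_i,\bar R_i)$, and use \eqref{eq:Gk} and Lemma~\ref{lem:m}(1). This shows that the integrand below tends to $0$ in measure. It is equiintegrable, so
\begin{equation}\label{eq:mk}
\io\big|m(f_k,G_k,\sS_k\bar P_k)-m(f,P,\sS_k\bar P_k)\big|\dd x\to0 .
\end{equation}

\step{Step 3: inserting the patterns}
For each block let $\bar R_B\coloneqq\bar P_k(\eps_kt+\eps_k\,\cdot)$, and choose $(v_B,R_B)\in\cA_{N,n}(G_k|_B)$ that attains $m(f_k|_B,G_k|_B,\bar R_B)$ up to $\delta$. Put $(v_k,R_k)(x)\coloneqq(v_B,R_B)(x/\eps_k-t)$ on $B$, and $(v_k,R_k)\coloneqq(0,P)$ outside the blocks. We define
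\[
y_k\coloneqq y+\eps_k\phi(x,x/\eps_k)+v_k,\qquad P_k\coloneqq P_k'+(R_k-G_k).
\]
The map $R_k-G_k$ belongs to $W^{1,q}_0(\Omega)$, and $P'_k=G_k$ near its support. Hence $P_k\in W^{1,q}(\Omega;K)$ and
\[
|\nabla P_k|^q=|\nabla P_k'|^q+|\nabla(R_k-G_k)|^q\quad\text{a.e.},\qquad P_k-R_k=P_k'-G_k\to0\quad\text{in }L^1(\Omega).
\]
For large $k$ we have $v_k=0$ and $P_k=P_k'$ a.e.\ in $\Omega^1_k$, which gives the stated convergences. We now examine each term of the energy.
\begin{itemize}
\item On $\Omega^1_k$ we have $|\nabla y_k|\le|\nabla y|+c$. Thus the elastic energy of the matrix converges to the left-hand side of \eqref{eq:phi}. Its hardening converges to $\io H^1(P)$.
\item The gradient terms of $P_k'$ converge to the left-hand side of \eqref{eq:psi}. Indeed, $\theta$ acts only in the soft phase, and only when $\ell=0$.
\item The gradient term of $R_k-G_k$ equals $\sum_B\eps_k^3(\ell_k/\eps_k)^q\int_{Q_N}|\nabla R_B|^q$. It vanishes if $\kappa=+\infty$. Otherwise $\ell_k/\eps_k$ may be replaced by $\bar\kappa$ with an error $o(1)$, since $\|\nabla R_B\|_{L^q}\le n$.
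\item We have $|\eps_k\nabla v_k|\le n$, and $\eps_k\nabla(y_k-v_k)\to0$ in $L^p$. Therefore $g_k(x/\eps_k,P_k,\eps_k\nabla y_k)-g(x/\eps_k,R_k,\eps_k\nabla v_k)\to0$ in $L^1$. Similarly, $D(\bar P_k,P_k)-D(\bar P_k,R_k)\to0$ in $L^1$.
\item Since $|v_k|\le nN$, we have $\io f\cdot y_k=\io f\cdot y+\io f_k\cdot v_k+o(1)$.
\end{itemize}
Let $C_k^\sigma$ be the union of the corner cells $\eps_k(t+Q)$ of the blocks. On the corner cell of $B$ we have $\sS_k\bar P_k=\bar R_B$. Adding up and using \eqref{eq:mk}, we obtain
\[
\cJ_k(y_k,P_k)+\cD(\bar P_k,P_k)\le\cJ^1(y,P)+N^3\int_{C_k^\sigma}m(f,P,\sS_k\bar P_k)\dd x+c\delta+c|\Omega\setminus U|+o(1).
\]

\step{Step 4: choice of the offset}
The $N^3$ sets $C^\sigma_k$ are disjoint and fill $U$ up to a set of vanishing measure. By \eqref{eq:Y1}, the average over $\sigma$ of the second term on the right converges to $\int_U\int m(f,P,\cdot)\dd\bar\nu_x\dd x$. For each $k$ we select the best offset. It remains to take $U$ so large that $(c+c_{N,n})\int_{\Omega\setminus U}(1+|f|)\le\delta$.
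\end{proof}

\section{Conclusions and a variant with plastic dissipation}\label{sec:concl}

\subsection{Proof of Theorem~\ref{thm:main} and convergence of minimum problems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound we may assume that the energies converge to a finite limit. By Lemma~\ref{lem:cpt}, a subsequence converges to a state $s=(y,P,\mu)$. Propositions~\ref{prop:stat} and~\ref{prop:split} give
\[
\cJ(y,P)\le\cE(s)\le\lim_k\cJ_k(y_k,P_k).
\]

For the upper bound we take $D=0$ and fix $j\in\mathbb N$. By \eqref{eq:m} and monotone convergence, there are $N$ and $n$ with $\io m_{N,n}(f,P)\le\io V_\kappa(f,P)+1/j$. Proposition~\ref{prop:upper} then provides $(y_k^j,P_k^j)$ with
\[
\limsup_k\cJ_k(y^j_k,P^j_k)\le\cJ(y,P)+2/j .
\]
By Lemma~\ref{lem:coerc} with $y_D=y$, the norms $\|y^j_k\|_{L^p(\Omega)}$ and $\|\nabla y_k^j\|_{L^p(\Omega^1_k)}$ are bounded for large $k$ by a constant independent of $j$.

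Let $\zeta_j\in C^\infty_c(\Omega;[0,1])$ equal $1$ on the supports of all $y_k^j-y$, and set $\tilde y^j_k\coloneqq y+\zeta_j\sT_k(y^j_k-y)$. By \ref{G2}, $\tilde y_k^j=y^j_k$ a.e.\ in $\Omega^1_k$ for large $k$. By \ref{T4}, $\tilde y^j_k\to y$ in $L^p$, and $\limsup_k\|\nabla\tilde y^j_k\|_{L^p}$ is bounded independently of $j$. A diagonal sequence, with $j=j(k)\to+\infty$ slowly enough, has the required properties. If $\ell>0$ and $q>3$, the plastic strains are bounded in $W^{1,q}(\Omega)$, so they converge uniformly by Morrey's embedding.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Recovery sequences keep the boundary values, so $\limsup_k\inf_\cY\cJ_k\le\inf_\cY\cJ$. By Lemmas~\ref{lem:coerc} and~\ref{lem:cpt}, every subsequence of almost minimizers has a further subsequence that converges on the matrix to some $(y,P)\in\cY$. Along it, $\cJ(y,P)\le\liminf_k\inf_\cY\cJ_k$. Both claims follow.
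\end{proof}

\subsection{A topological obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The second assertion follows from the first one, Theorem~\ref{thm:main} and Proposition~\ref{prop:fill}. Let then $q\ge3$ and $\pi_2(K)\neq0$. Let $\Pi$ be a Lipschitz retraction of a neighborhood of $K$ onto $K$. It shows in particular that uniformly close continuous maps into $K$ are homotopic.

Put $\Sigma_r\coloneqq[\frac12-r,\frac12+r]^2$, and let $E^0$ be the interior of $(\Sigma_{1/4}+\Z^2)\times\R$. Fix $G\in K$. Let $R_*\colon\R^2\to K$ be Lipschitz and periodic, equal to $G$ outside $\Sigma_{1/4}+\Z^2$, and such that $R_*|_{\Sigma_{1/4}}$ represents a nonzero element of $\pi_2(K,G)$. For $j\in\mathbb N$ we take
\[
\Omega=Q,\quad\eps_k=1/k,\quad f=0,\quad W^0_\eps=W^1=|\cdot|^p,\quad H(z,R)=j\,|R-R_*(z_1,z_2)| .
\]
The deformation $y=0$ is always optimal. Hence, if the conclusion of Theorem~\ref{thm:main} holds with some limit, Lemma~\ref{lem:cpt} shows that $\inf\cJ_k$ converges to the minimum of that limit.

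If $\Omega^0_\eps=\Omega\cap\eps E^0$, the competitor $P(x)=R_*(kx_1,kx_2)$ shows that $\inf\cJ_k\le\kappa^q\int_{(0,1)^2}|\nabla R_*|^q$, for all $j$ and $k$.

Now let $\Omega^0_\eps=\Omega\cap\eps E^0\cap\{\eps<x_3<1-\eps\}$. For $\eps=1/k$ this is, up to a null set, the geometry of \cite{DGP2}. We claim that $\liminf_k\inf\cJ_k$ is unbounded as $j\to+\infty$. This proves the theorem.

Suppose not. Then for every $j$ there are $k=k_j\ge j$ and $P_j$ with $\cJ_k(0,P_j)\le C$. Since $q\ge3$, the mollifications of $P_j$, extended by reflection, approach $K$ uniformly \cite{SU}. Composing them with $\Pi$ and enlarging $C$, we may assume that $P_j$ is Lipschitz.

Let $u_j(z)\coloneqq P_j(z/k)$, and divide $Q_k$ into $k^2$ vertical columns with unit cross-section. In one of them, which we translate to $T\coloneqq(0,1)^2\times(0,k)$,
\[
\int_T\big(j|u_j-R_*|+|\nabla u_j|^q\big)\dd z\le Ck,\qquad\int_{T\setminus(\Sigma_{1/4}\times[1,k-1])}|\nabla u_j|^q\dd z\le Ck^{1-q}.
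\]
By Fubini's theorem there are $h_0\in(0,1)$, $h_1\in(1,k)$ and $r\in(\frac14,\frac12)$, depending on $j$, such that
\begin{gather*}
\int_{(0,1)^2\times\{h_1\}}\big(j|u_j-R_*|+|\nabla u_j|^q\big)\dd\mathcal H^2\le C,\\
\int_{(0,1)^2\times\{h_0\}}|\nabla u_j|^q\dd\mathcal H^2+\int_{\partial\Sigma_r\times(0,k)}|\nabla u_j|^q\dd\mathcal H^2\le Ck^{1-q}.
\end{gather*}
As $q>2$, Morrey's embedding on these surfaces shows that, as $j\to+\infty$:
\begin{itemize}
\item $u_j(\cdot,h_1)\to R_*$ uniformly on $[0,1]^2$;
\item the oscillation of $u_j(\cdot,h_0)$ on $[0,1]^2$ tends to $0$;
\item the oscillation of $u_j(\cdot,h)$ on $\partial\Sigma_r$ tends to $0$, uniformly in $h\in[0,k]$.
\end{itemize}
Let $\gamma(h)$ be the value of $u_j(\cdot,h)$ at a fixed corner of $\Sigma_r$. For large $j$ we extend $u_j(\cdot,h)|_{\Sigma_r}$ to $\Sigma_1$, by interpolating linearly along rays to the constant $\gamma(h)$ on $\partial\Sigma_1$ and applying $\Pi$. For $h\in[h_0,h_1]$ this is a free homotopy of maps from $\Sigma_1/\partial\Sigma_1\cong\mathbb S^2$ to $K$.

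The map at $h_0$ is uniformly close to a constant. The map at $h_1$ is uniformly close to $R_*|_{\Sigma_{1/4}}$ extended by $G$. The latter is therefore freely null-homotopic, and hence trivial in $\pi_2(K,G)$. This is a contradiction.
\end{proof}

\subsection{Quasistatic evolution}
Let $\kappa>0$ and assume \ref{K2}. Let $D$ be continuous and vanish exactly on the diagonal of $K\times K$; it need not be symmetric. For $\kappa<+\infty$ the plastic strains oscillate, so that $\cD$ is no longer a continuous perturbation, as it was in \cite{DGP2}. Let $f\in C^1([0,T];L^{p'}(\Omega;\R^3))$, and write $\cJ_k(t,\cdot)$ and $\cE(t,\cdot)$ for the energies with load $f(t)$.

Consider an energy $\mathcal I$ and a dissipation $\mathsf d$ on some set. A map $t\mapsto s(t)$ into that set is an \emph{energetic solution} \cite{MR} if $t\mapsto\partial_t\mathcal I(t,s(t))$ is integrable and, for all $t\in[0,T]$ and all $s'$,
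\begin{gather*}
\mathcal I(t,s(t))\le\mathcal I(t,s')+\mathsf d(s(t),s'),\\
\mathcal I(t,s(t))+\Diss(s;t)=\mathcal I(0,s(0))+\int_0^t\partial_t\mathcal I(r,s(r))\dd r .
\end{gather*}
Here $\Diss(s;t)$ is the supremum of $\sum_i\mathsf d(s(t_{i-1}),s(t_i))$ over the partitions of $[0,t]$. At scale $\eps_k$ we use $(\cJ_k,\cD)$ on $\cY$. By the theory in \cite[Section~2.1]{MR}, solutions exist for all stable initial data if, for instance, $W^1$ and $W^0_k$ are quasiconvex and $D$ satisfies the triangle inequality.

In the limit we use the states $s=(y,P,\mu)$ with $(y,P)\in\cY$. Let $\nu_x$ denote the $\cR$-marginal of $\mu_x$, and define
\[
\cD_\homo(s,s')\coloneqq\inf_\gamma\io\int\!\!\int_QD(R,R')\dd z\dd\gamma_x(R,R')\dd x .
\]
The infimum runs over the Young measures $\gamma$ on $\cR\times\cR$ such that, for a.e.\ $x$, $\gamma_x$ is stationary and has marginals $\nu_x$ and $\nu_x'$. Since it depends only on $\nu$ and $\nu'$, we also write $\cD_\homo(\nu,\nu')$. Note that $\cD_\homo(\nu,\nu)=0$, and that $\cD_\homo(s,s')=\cD(P,P')$ if $\kappa=+\infty$.

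\begin{theorem}\label{thm:evol}
Let $(y_k,P_k)$ be energetic solutions for $(\cJ_k,\cD)$. There are a subsequence and an energetic solution $s$ for $(\cE,\cD_\homo)$ such that, for every $t\in[0,T]$, $\sS_kP_k(t)$ generates $\nu(t)$ and
\[
\cJ_k(t,y_k(t),P_k(t))\to\cE(t,s(t)),\qquad\Diss(P_k;t)\to\Diss(s;t).
\]
Along a further subsequence, which depends on $t$, $(y_k(t),P_k(t))$ converges to the state $s(t)$.
\end{theorem}

\begin{proof}
Put $J_k(t)\coloneqq\cJ_k(t,y_k(t),P_k(t))$, $\delta_k(t)\coloneqq\Diss(P_k;t)$, and $w_k(t)\coloneqq-\io\dot f(t)\cdot y_k(t)\dd x$.

\step{Step 1: selection}
Stability against a fixed competitor bounds $J_k(t)$ from above. By Lemma~\ref{lem:coerc} and the energy balance, $\|y_k(t)\|_{L^p}$, $J_k(t)$, $w_k(t)$ and $\delta_k(t)$ are uniformly bounded. By Helly's theorem we may assume that $\delta_k\to\delta$ pointwise. By Lemma~\ref{lem:cpt} we may also assume that $\sS_kP_k(t)$ generates some $\nu(t)$, for all $t$ in a countable dense set that contains the discontinuities of $\delta$.

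For every $\eta>0$ there is $c_\eta$ with $|G-G'|\le\eta+c_\eta D(G,G')$ on $K\times K$. Hence
\[
\limsup_k\|P_k(t)-P_k(t')\|_{L^1}\le\eta|\Omega|+c_\eta|\delta(t)-\delta(t')| .
\]
Let $\varphi(x,R)$ be bounded, continuous, and uniformly Lipschitz in $R$ for some seminorm $\|\cdot\|_{L^1(B_L)}$. By the last estimate, $\io\varphi(x,\sS_kP_k(t))\dd x$ converges for the remaining $t$ as well. Such functions determine measures, and the laws are tight. Thus $\sS_kP_k(t)$ generates some $\nu(t)$ for every $t$.

For $t'<t$, a subsequence of $\sS_k(P_k(t'),P_k(t))$ generates a stationary coupling of $\nu(t')$ and $\nu(t)$. Therefore
\begin{equation}\label{eq:Dlsc}
\cD_\homo(\nu(t'),\nu(t))\le\liminf_k\cD(P_k(t'),P_k(t))\le\delta(t)-\delta(t').
\end{equation}
The function $w\coloneqq\limsup_kw_k$ is bounded and measurable. For each $t$ we choose a subsequence along which $w_k(t)\to w(t)$ and $(y_k(t),P_k(t))$ converges to a state $s(t)$. Its $\cR$-marginal is $\nu(t)$, and $w(t)=-\io\dot f(t)\cdot\bar y(t)\dd x=\partial_t\cE(t,s(t))$.

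\step{Step 2: stability and convergence of the energies}
We claim that for every $t$ and every state $s'=(y',P',\mu')$ with $(y',P')\in\cY$
\begin{equation}\label{eq:key}
\limsup_kJ_k(t)\le\cE(t,s')+\cD_\homo(\nu(t),\nu').
\end{equation}
Let $\gamma$ be admissible for $\cD_\homo(\nu(t),\nu')$. For a.e.\ $x$, disintegrate $\mu'_x=\mu'_{x,R}(\mathrm dv)\,\nu'_x(\mathrm dR)$ and set $\lambda_x\coloneqq\mu'_{x,R}(\mathrm dv)\,\gamma_x(\mathrm d\bar R,\mathrm dR)$. By uniqueness of the disintegration, the kernel $\mu'_{x,R}$ commutes with the shifts. Hence $\lambda_x$ is stationary, with marginals $\nu_x(t)$ and $\mu_x'$.

We apply Proposition~\ref{prop:stat} to $\lambda_x$ and integrate in $x$. Since $m_N\le c$, Fatou's lemma and \eqref{eq:m} give
\begin{multline*}
\cJ^1(t,y',P')+\inf_{N,n}\io\int m_{N,n}(f(t),P',\cdot)\dd\nu_x(t)\dd x\\
\le\cE(t,s')+\io\int\!\!\int_QD(\bar R,R)\dd z\dd\gamma_x\dd x .
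\end{multline*}
Proposition~\ref{prop:upper}, applied to $(y',P')$ with $\bar P_k=P_k(t)$, provides competitors in $\cY$ for the stability of $(y_k(t),P_k(t))$. This proves \eqref{eq:key}.

Every subsequence of $(y_k(t),P_k(t))$ has a further subsequence that converges to a state $\tilde s$ with marginal $\nu(t)$. By \eqref{eq:key} and Proposition~\ref{prop:split}, $\cE(t,\tilde s)$ is at least the upper limit of the whole sequence $J_k(t)$, and at most its lower limit along that subsequence. Hence $J_k(t)$ converges, and its limit is $\cE(t,s(t))$. Now \eqref{eq:key} is the stability of $s(t)$.

\step{Step 3: energy balance}
Let $\Theta(t)\coloneqq\cE(t,s(t))+\Diss(s;t)$. By \eqref{eq:Dlsc}, the balance at scale $\eps_k$, and Fatou's lemma,
\begin{equation}\label{eq:up}
\Theta(t)\le\cE(t,s(t))+\delta(t)\le\Theta(0)+\int_0^tw\dd r .
\end{equation}
For $t'<t$, the stability of $s(t')$ gives
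\[
\Theta(t)-\Theta(t')\ge\cE(t,s(t))-\cE(t',s(t))=-\io\big(f(t)-f(t')\big)\cdot\bar y(t)\dd x .
\]
Since $\bar y(t)$ is bounded in $L^p$, the function $\Theta(t)+Ct$ is nondecreasing for some $C$, and $\Theta'\ge w$ a.e. Hence $\Theta(t)\ge\Theta(0)+\int_0^tw\dd r$, and both inequalities in \eqref{eq:up} are equalities. This proves the energy balance, and also that $\delta(t)=\Diss(s;t)$.
\end{proof}

\end{document}
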